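# Satisfiability Testing and Model Synthesis for Alternating-time Temporal Logic with Equilibrium Quantifiers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend $\mathsf{ATL}^*$ with quantifiers over the Nash, strong and subgame-perfect equilibria of games with temporal goals, and give a tableau method that decides satisfiability and builds a finite model whenever there is any model. The quantifiers may be nested and negated, and the number of actions is not bounded in advance. Strategies see states but not actions, as is standard in $\mathsf{ATL}^*$ and Strategy Logic. The problem is 3EXPTIME-complete, already for Nash equilibria of two agents, and 2EXPTIME-complete for $\mathsf{ATL}^+$ goals. In contrast, a quantifier over dominant strategies makes it undecidable.

**Keywords:** alternating-time temporal logics, Strategy Logic, Nash equilibrium, model synthesis, satisfiability, tableaux

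## 1 Introduction

The logic $\mathsf{ATL}^*$ [2] describes what coalitions of agents can enforce in a concurrent game. A satisfiability procedure that returns a model is thus a design tool: it turns a specification into a game that meets it. Satisfiability is EXPTIME-complete for $\mathsf{ATL}$ [11, 33] and 2EXPTIME-complete for $\mathsf{ATL}^*$ [30]. There are tableau methods for $\mathsf{ATL}$ [16], for $\mathsf{ATL}^*$ [10], and for the intermediate logic $\mathsf{ATL}^+$, where Cerrito, David and Goranko [6] attain the optimal 2EXPTIME bound.

These logics treat everyone outside a coalition as an adversary. A designer usually faces agents with goals of their own, and wants a game that *has* an equilibrium and *all* of whose equilibria behave well. Quantifiers over equilibria were studied for given games in [20]. They can be written in Strategy Logic (SL) [8, 26], whose satisfiability problem has been proposed as a route to mechanism design [25]. That problem, however, is as hard as second-order arithmetic [29], and the known decidable cases are restricted:

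- One can bound the actions or admit only turn-based games, at non-elementary cost [22].
- The one-goal fragment [26] allows a single objective per quantifier block, whereas an equilibrium relates several.
- The flat conjunctive-goal fragment [1] has no strategy quantifiers under temporal operators.
- Closest to this paper are the logics $\mathsf{TLCGA}$ and $\mathsf{TLCGA}^+$ of Enqvist and Goranko [12], whose goals are conjunctions of $\mathsf{ATL}$ objectives. They prove decidability when strategies see all past actions. They show that the standard semantics has different validities, and for that semantics they treat satisfiability only in the flat fragment.

Our contribution is a decision procedure without these restrictions. We define a logic $\mathsf{ATL}^*_{\mathsf{dev}}$ that is closed under negation, contains $\mathsf{ATL}^*$ and $\mathsf{TLCGA}^+$, and expresses Nash, strong and subgame-perfect equilibria for arbitrary LTL goals. We prove the following.

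1. Satisfiability in $\mathsf{ATL}^*_{\mathsf{dev}}$ is 3EXPTIME-complete, whether or not actions are observable. Satisfiable formulae have models of triply exponential size, and this size is sometimes necessary.
2. With $\mathsf{ATL}^+$ goals the problem is 2EXPTIME-complete. So equilibrium quantifiers cost one exponential over $\mathsf{ATL}^*$ and nothing over $\mathsf{ATL}^+$.
3. With a quantifier over dominant strategies the problem is undecidable.

This settles satisfiability for each of the three solution concepts considered in rational synthesis [14].

The method borrows several ideas. Tableaux whose eventualities are checked by a deterministic automaton and a parity game are well established; see [15]. Suspect sets come from [4]. Our actions are votes or numbers to be added modulo some integer, as in the successor rule of [6, 16]. Similar mechanisms, and tests for their existence, occur in one-shot implementation theory [24, 27, 31]. The new difficulty is that, with hidden actions, truth depends on which action profiles lead to the *same* state [19]. The procedure must therefore decide which outcomes to merge, and our successor rule does so.

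Section 2 defines the logic and Section 3 decomposes its formulae into automata. Section 4 presents the tableau, and Section 5 proves it sound. Section 6 covers completeness, model synthesis, complexity and the undecidability result. Section 7 lists open questions.

## 2 Preliminaries

An infinite sequence of priorities is *even* if the least priority occurring infinitely often is even, and *odd* otherwise. We use four standard facts.

- **(F1)** In a parity game with finitely many priorities, on any graph, every position is won by one of the players. Each player has a single positional strategy that wins from all of that player's winning positions [34]. Games with $m$ positions and $p$ priorities are solved in time $m^{O(p)}$ [17].
- **(F2)** A Büchi automaton with $n$ states can be turned into a deterministic parity automaton (DPA) with $2^{O(n\log n)}$ states and $O(n)$ priorities [28].
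- **(F3)** A formula of LTL with past that has $n$ subformulae can be turned into a Büchi automaton with $2^{O(n)}$ states [23].
- **(F4)** A Boolean combination of $n$ deterministic Büchi automata of bounded size can be turned into a DPA with $2^{O(n\log n)}$ states, by the latest appearance record [17].

### 2.1 Concurrent game models, strategies and deviations

Let $\mathbb A=\{1,\dots,k\}$ be the set of agents. It is part of the input.

**Definition 2.1.** A *concurrent game model* (CGM) $\mathcal M$ consists of a set of states, each labelled with atomic propositions, a non-empty set of actions for each agent at each state, and a function $\mathsf{out}$. This function maps a state $s$ and an action profile $\alpha$ available at $s$ to a *successor* $\mathsf{out}(s,\alpha)$. The model is *finite* if it has finitely many states and actions, and *injective* if every map $\mathsf{out}(s,\cdot)$ is injective.

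A *play* $\lambda=\lambda_0\lambda_1\dots$ is an infinite sequence of states, each a successor of the previous one. A *history* is a prefix $h=\lambda_{\le i}$, and we put $|h|=i$. A *strategy* maps each history to an action available at its last state. A *strategy profile* $\sigma$ consists of one strategy for each agent. The *suspects* for a successor $t$ of $s$ under $\alpha$ are
$$\mathsf{Sus}(s,\alpha,t)=\{C\subseteq\mathbb A\mid t=\mathsf{out}(s,\beta)\text{ for some }\beta\text{ that agrees with }\alpha\text{ outside }C\}.$$
Let $\mathsf{Plays}(h,\sigma,C)$ be the set of plays $\lambda$ extending $h$ such that $C\in\mathsf{Sus}(\lambda_i,\sigma(\lambda_{\le i}),\lambda_{i+1})$ for all $i\ge|h|$. These are exactly the plays that $C$ can bring about after $h$ while the other agents follow $\sigma$.

**Remark 2.1.** Letting strategies see past actions amounts to storing the last action profile in the state. In an injective model it adds no information. So satisfiability with observable actions is the same as satisfiability in injective models.

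### 2.2 The logic $\mathsf{ATL}^*_{\mathsf{dev}}$ and fragments

There are three sorts of formulae, where $p$ is an atom and $C\subseteq\mathbb A$:
$$\begin{aligned}
\text{state formulae:}\quad&\varphi::=p\mid\neg\varphi\mid\varphi\wedge\varphi\mid\exists\theta\\
\text{profile formulae:}\quad&\theta::=\varphi\mid\theta\wedge\theta\mid\theta\vee\theta\mid[C]\Phi\\
\text{path formulae:}\quad&\Phi::=\theta\mid\Phi\wedge\Phi\mid\Phi\vee\Phi\mid\bigcirc\Phi\mid\Phi\,\mathcal U\,\Phi\mid\Phi\,\mathcal R\,\Phi\mid\mathsf I\,\Phi
\end{aligned}$$
We call $\exists\theta$ a *basic* formula and $[C]\Phi$ a *box*. The operator $\mathsf I$ reads "initially". Atoms, Boolean connectives and the LTL operators have their usual meaning. The other clauses are as follows.

- $s\models\exists\theta$ iff $\sigma,s\models\theta$ for some strategy profile $\sigma$, where $s$ is read as a history.
- $\sigma,h\models\varphi$ iff $\varphi$ holds at the last state of $h$.
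- $\sigma,h\models[C]\Phi$ iff $\sigma,\lambda,|h|\models\Phi$ for all $\lambda\in\mathsf{Plays}(h,\sigma,C)$.
- $\sigma,\lambda,i\models\theta$ iff $\sigma,\lambda_{\le i}\models\theta$.
- $\sigma,\lambda,i\models\mathsf I\Phi$ iff $\sigma,\lambda,0\models\Phi$.

A *goal* is an LTL formula over state formulae. We negate goals by pushing the negation inwards. A goal is *simple* if it is a Boolean combination of state formulae and formulae $\bigcirc\varphi$, $\varphi\,\mathcal U\psi$, $\varphi\,\mathcal R\psi$, as in $\mathsf{ATL}^+$. For goals $\Phi$ and $\bar\gamma=(\gamma_1,\dots,\gamma_k)$ define
$$\begin{aligned}
\langle\!\langle A\rangle\!\rangle\Phi&:=\exists[\mathbb A\setminus A]\Phi,\qquad\mathsf A\Phi:=\exists[\mathbb A]\Phi,\\
\mathsf{Nash}(\bar\gamma;\Phi)&:=\exists\Big([\emptyset]\Phi\wedge\bigwedge_a\big([\emptyset]\gamma_a\vee[a]\neg\gamma_a\big)\Big),\\
\mathsf{SPE}(\bar\gamma;\Phi)&:=\exists\Big([\emptyset]\Phi\wedge[\mathbb A]\Box\bigwedge_a\big([\emptyset]\mathsf I\gamma_a\vee[a]\mathsf I\neg\gamma_a\big)\Big).
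\end{aligned}$$
The first line embeds $\mathsf{ATL}^*$. The other two say that the outcome of some pure Nash, respectively subgame-perfect, equilibrium for $\bar\gamma$ satisfies $\Phi$. Their negations quantify over all equilibria. For strong equilibria, replace the big conjunction in $\mathsf{Nash}$ by
$$\bigwedge_{C\ne\emptyset}\Big(\bigvee_{a\in C}[\emptyset]\gamma_a\vee[C]\bigvee_{a\in C}\neg\gamma_a\Big).$$
A goal assignment of [12], giving the goal $\gamma_C$ to the coalition $C$, is $\exists\bigwedge_C[\mathbb A\setminus C]\gamma_C$.

The fragment $\mathsf{ATL}^+_{\mathsf{dev}}$ admits two kinds of basic formulae:

- $\exists\theta$, where $\theta$ is a positive Boolean combination of state formulae and boxes over simple goals;
- $\mathsf{SPE}(\bar\gamma;\Phi)$ with simple goals.

It contains $\mathsf{ATL}^+$ and $\mathsf{TLCGA}^+$. The size $|\eta|$ of a formula is $k$ plus its number of distinct subformulae. Its *width* is the greatest length of a basic subformula $\exists\theta$ when each maximal state subformula of $\theta$ counts as one symbol.

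**Example 2.1.** For three agents, let $\vartheta$ be
$$\exists\big([\emptyset]{\bigcirc}\exists([1]{\bigcirc}p\wedge[2]{\bigcirc}p')\wedge[1]{\bigcirc}\exists[1]{\bigcirc}p\wedge[2]{\bigcirc}\exists[2]{\bigcirc}p'\big)\ \wedge\ \neg\exists\big([1]{\bigcirc}{\bigcirc}p\wedge[2]{\bigcirc}{\bigcirc}p'\big).$$
No injective model satisfies $\vartheta$. The successor reveals who deviated, so the witnesses for the first conjunct combine into a profile refuting the second. Yet $\vartheta$ is satisfiable. At $s$, let agents 1 and 2 each choose a bit. The choice $(0,0)$ leads to a state whose only successor satisfies $p\wedge p'$. Every other choice leads to a state $t$, where agent 3 decides between $p\wedge\neg p'$ and $p'\wedge\neg p$. The first conjunct is witnessed by $(0,0)$. The second holds because at $t$ agent 3 cannot tell whom to punish.

## 3 Decomposition of $\mathsf{ATL}^*_{\mathsf{dev}}$ formulae

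Fix an input state formula $\eta$. Let $P$ be its set of atoms and $\Xi$ its set of basic subformulae. Let $\mathcal C$ consist of $\mathbb A$ and the coalitions in its boxes. For a state $s$ of a model, $v(s)$ is the set of members of $P\cup\Xi$ true at $s$.

**Definition 3.1.** A *deviation automaton* for $\xi\in\Xi$ has a finite set $Q_\xi$ of states with priorities, and an initial state $q_\xi$. For each $q\in Q_\xi$ and $v\subseteq P\cup\Xi$ it has a non-empty set $\delta(q,v)$ of *moves* $f:\mathcal P(\mathcal C)\to Q_\xi$. This set may depend only on those members of $v$ that are proper subformulae of $\xi$.

Its *evaluation game* on a CGM is played in rounds. At position $(s,q)$:

1. Verifier chooses $f\in\delta(q,v(s))$ and an action profile $\alpha$.
2. Falsifier chooses a successor $t$ of $s$ and a set $S\subseteq\mathsf{Sus}(s,\alpha,t)\cap\mathcal C$.

The next position is $(t,f(S))$. Verifier wins iff the sequence of priorities is even. The automaton is *correct* if, in every CGM, $s\models\xi$ iff Verifier wins from $(s,q_\xi)$.

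**Lemma 3.1.** *A correct deviation automaton can be constructed for every $\xi=\exists\theta\in\Xi$.*

*Proof.* Take a new atom $x_\kappa$ for each box $\kappa$ of $\theta$ that lies outside its state subformulae, and a new atom $d_C$ for each $C\in\mathcal C$. Let $\Phi^\circ$ be $\Phi$ with its outermost such boxes $\kappa$ replaced by $x_\kappa$. Put
$$\Theta:=\theta^\circ\wedge\bigwedge_{\kappa=[C]\Phi}\Box\big(x_\kappa\wedge\Box d_C\to\Phi^\circ\big).$$
We read $\Theta$ over words with letters $(v,X,S)$. Here $v$ evaluates the state subformulae, $X$ is a set of atoms $x_\kappa$, and $d_C$ holds iff $C\in S$. The atoms $d_C$ occur only negatively, so:

(a) $\Theta$ remains true if the sets $S$ are made smaller.

Given a profile $\sigma$ and a labelling $X$ of histories, the *word of* a play $\lambda$ has as its $i$-th letter
$$\big(v(\lambda_i),\ X(\lambda_{\le i}),\ \mathsf{Sus}(\lambda_i,\sigma(\lambda_{\le i}),\lambda_{i+1})\cap\mathcal C\big).$$
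We claim:

(b) $s\models\xi$ iff there are $\sigma$ and $X$ such that the word of every play from $s$ satisfies $\Theta$.

If $\sigma$ witnesses $\xi$, label each history with the boxes true at it. Conversely, let $\sigma$ and $X$ be as in (b). We show, for inner boxes first, that $x_\kappa\in X(h)$ implies $\sigma,h\models\kappa$. Let $\kappa=[C]\Phi$ and $\lambda\in\mathsf{Plays}(h,\sigma,C)$. The word of $\lambda$ satisfies $x_\kappa\wedge\Box d_C$ at position $|h|$, and hence $\Phi^\circ$. Since $\Phi^\circ$ is positive in the atoms for inner boxes, the induction hypothesis gives $\sigma,\lambda,|h|\models\Phi$. In the same way $\theta^\circ$ yields $\sigma,s\models\theta$.

The operator $\mathsf I$ is definable with past operators, so (F3) and (F2) give a DPA for $\Theta$. We keep its states and priorities. The set $\delta(q,v)$ has one move $f_X$ for each $X$, where $f_X(S)$ is the state reached from $q$ on the letter $(v,X,S)$.

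If $\sigma$ and $X$ are as in (b), Verifier wins by following them, because of (a). Conversely, suppose she has a winning strategy. Let Falsifier always choose all of $\mathsf{Sus}(s,\alpha,t)\cap\mathcal C$. Each history then determines her choices, and these define $\sigma$ and $X$ as in (b). ∎

Fix such automata with disjoint state sets, and let $Q$ be the union of these sets. Let $N$ be the maximum of $|\eta|$, $|Q|$, $2^{|\mathcal C|}$, all priorities, and all $|\delta(q,v)|$.

**Lemma 3.2.** *Let $n=|\eta|$. The automata can be chosen so that:*

1. *$N=2^{2^{O(n)}}$ in general;*
2. *$N=2^{O(n\log n)}$ if $\eta\in\mathsf{ATL}^+_{\mathsf{dev}}$;*
3. *$N=O(n)$ if $k$ and the width of $\eta$ are bounded by constants.*

*Proof.* Item 1 holds because $\Theta$ has $O(n)$ subformulae. In item 3, both $\mathcal C$ and $\Theta$ have bounded size when state subformulae are read as letters.

For item 2, note that the construction works for any $\Theta$ with properties (a) and (b). If boxes are not nested, only position 0 needs a label, and we take
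$$\theta^\circ\wedge\bigwedge_{\kappa=[C]\Phi}(x_\kappa\wedge\Box d_C\to\Phi).$$
For $\mathsf{SPE}(\bar\gamma;\Phi)$, let $y_a$ and $z_a$ stand for $[\emptyset]\mathsf I\gamma_a$ and $[a]\mathsf I\neg\gamma_a$, and take
$$(\Box d_\emptyset\to\Phi)\wedge\bigwedge_a\Big(\Box(y_a\vee z_a)\wedge\big(\Diamond(y_a\wedge\Box d_\emptyset)\to\gamma_a\big)\wedge\big(\Diamond(z_a\wedge\Box d_{\{a\}})\to\neg\gamma_a\big)\Big).$$
Properties (a) and (b) hold as before. Each of these formulae is a Boolean combination of $O(n)$ conditions with deterministic Büchi or co-Büchi automata of bounded size. For $\Diamond(y\wedge\Box d)$, keep a flag that is updated by $b:=d\wedge(b\vee y)$, and require it to be eventually always true. Now apply (F4). ∎

## 4 Tableau-based decision procedure for $\mathsf{ATL}^*_{\mathsf{dev}}$

The tableau is a finite graph on which two players, Builder and Refuter, play a parity game. We construct the graph and then eliminate the nodes that Builder loses.

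### 4.1 Types, colours and traces

A *type* is a triple $\Gamma=(V,W,(f_q)_{q\in W})$ with $V\subseteq P$, $W\subseteq Q$ and $f_q\in\delta(q,v_\Gamma)$, where
$$v_\Gamma=V\cup\{\xi\in\Xi\mid q_\xi\in W\}.$$
It claims that Verifier wins exactly from the automaton states in $W$, using the moves $f_q$. A *challenge* for $\Gamma$ is a pair $(q,f)$ with $q\notin W$ and $f\in\delta(q,v_\Gamma)$.

**Definition 4.1.** A *colour* for $\Gamma$ is a triple $c=(\Gamma',R,(S_q)_{q\in W})$. Here $\Gamma'$ is a type, with second component $W'$, and $R\subseteq Q\times Q$ and $S_q\subseteq\mathcal C$ satisfy:

- **(C1)** if $(q,q')\in R$, then $q\in W$ iff $q'\in W'$;
- **(C2)** $(q,f_q(S))\in R$ for all $q\in W$ and $S\subseteq S_q$.

A colour describes a successor. The relation $R$ records how the evaluation games continue there. The set $S_q$ bounds the suspects for that successor under the action profile that Verifier uses for $q$. Our models will merge exactly the outcomes of equal colour.

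A *pattern* for $\Gamma$ is a map $\pi:\mathbb A\to W\cup\{*\}$. It says which agents play their part of Verifier's action profile for which $q$. We write $\pi[C]$ for $\pi$ with the members of $C$ sent to $*$. A colour $c$ *fits* $\pi$ if, for all $q\in W$ and $C\in\mathcal C$,
$$\pi(a)=q\text{ for every }a\notin C\quad\text{implies}\quad C\in S_q.$$

Let $c_1c_2\dots$ be a sequence of colours, where $c_i$ has relation $R_i$ and its type has second component $W_i$. A *trace* is a sequence $q_jq_{j+1}\dots$, for some $j\ge1$, with $(q_i,q_{i+1})\in R_{i+1}$ for all $i\ge j$. It is *bad* if $q_j\in W_j$ and its priority sequence is odd, or if $q_j\notin W_j$ and that sequence is even.

A Büchi automaton with $O(N^2)$ states can guess a bad trace together with its least recurring priority. By (F2) and complementation we obtain a DPA $\mathcal D$ that accepts exactly the sequences with no bad trace. It has $2^{O(N^2\log N)}$ states and $O(N^2)$ priorities.

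### 4.2 Construction phase

A *tableau state* is a pair $\Delta=(d,c)$, where $d$ is a state of $\mathcal D$ and $c$ is a colour for some type. The type of $\Delta$ is the first component of $c$. There are also *initial* tableau states $(d_0,\Gamma)$, of type $\Gamma$. Here $d_0$ is the initial state of $\mathcal D$, and $v_\Gamma$ must make $\eta$ true as a Boolean combination of members of $P\cup\Xi$.

For a tableau state $\Delta$ with first component $d$, and a colour $c$ for its type, put $\Delta\cdot c:=(\mathcal D(d,c),c)$. Distinct colours give distinct tableau states.

**Rule (Next).** For each tableau state $\Delta$, add the following moves, with one node for every intermediate situation. All patterns, colours and challenges are for the type of $\Delta$.

1. At $\Delta$, Refuter chooses a pattern $\pi$. Builder chooses a colour $c$ that fits $\pi$. The play moves to the node $(\Delta,\pi,c)$.
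2. At $(\Delta,\pi,c)$, Refuter either moves to the tableau state $\Delta\cdot c$ or chooses a challenge $(q,f)$.
3. Builder answers a challenge with a colour $c'$ and a set $S\subseteq\mathcal C$ such that:
   - $(q,f(S))$ belongs to the relation of $c'$;
   - $c'$ fits $\pi[C]$ for every $C\in S\cup\{\mathbb A\}$;
   - $c'=c$ if $\emptyset\in S$.
4. Refuter chooses $C\in S\cup\{\mathbb A\}$. The play continues with step 2 at $(\Delta,\pi[C],c')$.

In step 3, Builder asserts that each coalition in $S$ can deviate to one and the same successor. In step 4, Refuter inspects the action profile produced by one such deviation. That profile is in turn open to every challenge.

**Example 4.1** (continuing Example 2.1). At $s$, Builder answers the challenge for the negated conjunct with the colour of $t$ and a set $S$ containing both $\{1\}$ and $\{2\}$. Whichever deviation Refuter inspects, the same colour appears.

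### 4.3 Elimination phase

A tableau state has the priority of its first component. All other nodes have one even priority, greater than every priority of $\mathcal D$. Builder loses if he cannot move, and wins an infinite play iff it is even. So Builder wins an infinite play iff it visits tableau states only finitely often, or $\mathcal D$ accepts the sequence of colours on the tableau states it visits.

Using (F1), we remove every node from which Refuter wins. The final tableau is *open* if an initial tableau state remains.

## 5 Termination and soundness

The procedure terminates because the graph is finite.

**Theorem 5.1 (Soundness).** *If $\eta$ is satisfiable, then the final tableau is open.*

*Proof.* Let $\mathcal M,s_0\models\eta$, where $\mathcal M$ may be infinite. By (F1), fix positional winning strategies for both players of the evaluation games on $\mathcal M$.

For a state $s$, let $W(s)$ be the set of $q$ such that Verifier wins from $(s,q)$. For $q\in W(s)$, let $(f_q,\alpha^q)$ be her choice there. Together with the atoms true at $s$, these data give a type $\Gamma(s)$. By Lemma 3.1, $v_{\Gamma(s)}=v(s)$. In particular $(d_0,\Gamma(s_0))$ is initial.

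For a successor $t$ of $s$, let $R(s,t)$ be the set of pairs $(q,q')$ such that some round from $(s,q)$ to $(t,q')$ follows the strategy of the player who wins from $(s,q)$. Put
$$c(s,t):=\big(\Gamma(t),\ R(s,t),\ (\mathsf{Sus}(s,\alpha^q,t)\cap\mathcal C)_{q\in W(s)}\big).$$
This is a colour for $\Gamma(s)$. Condition (C1) holds because a winning strategy stays in its winning region, and (C2) holds by the rules of the evaluation game.

Say that an action profile $\beta$ at $s$ *conforms* to $\pi$ if $\beta_a=\alpha^{\pi(a)}_a$ whenever $\pi(a)\ne*$. Every pattern has a conforming profile. If $\beta$ conforms to $\pi$, then $c(s,\mathsf{out}(s,\beta))$ fits $\pi$. Indeed, if $\pi(a)=q$ for all $a\notin C$, then $\beta$ agrees with $\alpha^q$ outside $C$, so $C\in\mathsf{Sus}(s,\alpha^q,\mathsf{out}(s,\beta))$.

Builder plays from $(d_0,\Gamma(s_0))$ and maintains two things:

- a state $s$ of $\mathcal M$ such that the current tableau state $\Delta$ has type $\Gamma(s)$;
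- at each node $(\Delta,\pi,c)$, a profile $\beta$ conforming to $\pi$ with $c=c(s,\mathsf{out}(s,\beta))$.

In step 1 he takes any conforming profile. If Refuter moves to $\Delta\cdot c$, he replaces $s$ by $\mathsf{out}(s,\beta)$.

If Refuter chooses a challenge $(q,f)$, then Falsifier wins from $(s,q)$. Let $(t,S)$ be Falsifier's reply to $(f,\beta)$. Builder answers with $c'=c(s,t)$ and $S$. By definition $(q,f(S))\in R(s,t)$. For each $C\in S\cup\{\mathbb A\}$ there is a profile $\beta'$ that agrees with $\beta$ outside $C$ and has outcome $t$. It conforms to $\pi[C]$, so $c'$ fits $\pi[C]$. If $\emptyset\in S$, then $t=\mathsf{out}(s,\beta)$ and hence $c'=c$. The answer is therefore legal, and after step 4 Builder continues with the appropriate $\beta'$.

Thus Builder can always move. Suppose that a play visits infinitely many tableau states. Their colours are $c(s_0,s_1),c(s_1,s_2),\dots$ for a play $s_0s_1\dots$ of $\mathcal M$. Every trace is then a play of an evaluation game that follows the strategy of the player who wins from its first position. So no trace is bad, and Builder wins. ∎

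## 6 Completeness, model synthesis and complexity

### 6.1 Completeness and model synthesis

**Theorem 6.1 (Completeness).** *If the final tableau is open, then $\eta$ has a finite model.*

*Proof.* Fix a positional winning strategy for Builder from an initial tableau state $\Delta_0$. Call a node *reachable* if it occurs in a play from $\Delta_0$ that follows this strategy. For a reachable $\Delta$ and a pattern $\pi$, let $G(\Delta,\pi)$ be the set of colours $c$ such that $(\Delta,\pi,c)$ is reachable. This set is non-empty, and all its members fit $\pi$. Number its members from 0.

*The model.* The states are the reachable tableau states. Let $\Delta$ have type $\Gamma=(V,W,(f_q)_{q\in W})$. Its label is $V$. The actions of each agent at $\Delta$ are the elements of $W$ and the numbers $0,\dots,m-1$, where $m$ is the total number of colours.

The *pattern of* an action profile $\beta$ is obtained by replacing its numbers by $*$. If $\beta$ has pattern $\pi$, we put
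$$\mathsf{out}(\Delta,\beta):=\Delta\cdot c,$$
where $c$ is the member of $G(\Delta,\pi)$ whose index is the sum of the numbers in $\beta$, taken modulo $|G(\Delta,\pi)|$. This has the following consequence:

(∗) If $\beta$ has pattern $\pi$, $C\ne\emptyset$ and $c'\in G(\Delta,\pi[C])$, then $C\in\mathsf{Sus}(\Delta,\beta,\Delta\cdot c')$.

To see this, let all members of $C$ switch to numbers, and let one of them adjust the sum.

Every play of the model is the sequence of tableau states in a final segment of a tableau play that follows Builder's strategy. Its colours therefore carry no bad trace.

*Truth in the model.* We prove by induction on $\xi\in\Xi$ that, for all $q\in Q_\xi$ and all states $\Delta$, Verifier wins from $(\Delta,q)$ iff $q$ belongs to the set $W$ in the type $\Gamma$ of $\Delta$. By the induction hypothesis and Lemma 3.1, $v(\Delta)$ and $v_\Gamma$ agree on the proper subformulae of $\xi$. Hence $\delta(q,v(\Delta))=\delta(q,v_\Gamma)$.

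Suppose $q\in W$. Verifier plays $f_q$ and the profile $\alpha=(q,\dots,q)$. Let Falsifier choose the successor $\Delta\cdot c$ and the set $S$, and let $C\in S$. Some profile in which all agents outside $C$ play $q$ has outcome $\Delta\cdot c$. The colour $c$ fits the pattern of that profile, so $C$ belongs to the set $S_q$ of $c$. Thus $S\subseteq S_q$, and by (C2) the pair $(q,f_q(S))$ is in the relation of $c$.

Suppose $q\notin W$. Let Verifier play $f$ and a profile $\beta$ with pattern $\pi$ and outcome $\Delta\cdot c$. The node $(\Delta,\pi,c)$ is reachable. Let $(c',S)$ be Builder's answer there to the challenge $(q,f)$. By step 4, $c'\in G(\Delta,\pi[C])$ for all $C\in S\cup\{\mathbb A\}$. By (∗), $\Delta\cdot c'$ is a successor of $\Delta$, and every non-empty $C\in S$ is a suspect for it under $\beta$. If $\emptyset\in S$, then $c'=c$, so $\emptyset$ is a suspect too. Falsifier may therefore choose $\Delta\cdot c'$ and $S$. The pair $(q,f(S))$ is in the relation of $c'$.

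By (C1), the same case applies again in the next round. So the automaton states after the first round form a trace, and this trace is not bad. Verifier thus wins in the first case and Falsifier in the second, which completes the induction.

By Lemma 3.1, $v(\Delta_0)=v_\Gamma$ for the type $\Gamma$ of $\Delta_0$. Hence $\Delta_0\models\eta$. ∎

**Proposition 6.1.** *After a change to Rule (Next), Theorems 5.1 and 6.1 hold for satisfiability in injective models.*

*Proof.* Builder's answer now also names a coalition $D\subseteq\mathbb A$ that is contained in every member of $S$. The last two conditions of step 3 become: $c'$ fits $\pi[D]$, and $c'=c$ if $D=\emptyset$. The play continues at $(\Delta,\pi[D],c')$.

In the soundness proof, a unique profile $\beta'$ leads to $t$. Builder takes for $D$ the set of agents on which $\beta'$ differs from $\beta$, and continues with $\beta'$.

In the completeness proof, let each state also store the action profile that led to it. The model is then finite and injective. The case $q\in W$ is unchanged. If $q\notin W$, Falsifier chooses the successor of colour $c'$ that $D$ reaches by switching to numbers as in (∗), or the outcome of $\beta$ if $D=\emptyset$. Every superset of $D$ is a suspect for that successor. ∎

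### 6.2 Complexity

**Theorem 6.2.** *Over arbitrary models, and also over injective models, satisfiability is:*

1. *3EXPTIME-complete for $\mathsf{ATL}^*_{\mathsf{dev}}$;*
2. *2EXPTIME-complete for $\mathsf{ATL}^+_{\mathsf{dev}}$;*
3. *EXPTIME-complete for fixed $k$ and any fixed width large enough to express $\mathsf{CTL}$.*

*A finite model of a satisfiable formula is constructed within the same time bound.*

*Proof.* There are $2^{O(N^2)}$ colours, at most $(N+1)^N$ patterns and at most $N^2$ challenges. The tableau therefore has $2^{O(N^2\log N)}$ nodes and $O(N^2)$ priorities. By (F1), it is built and solved in time $2^{N^{O(1)}}$. The same bound covers writing down the model. Lemma 3.2 now gives the three upper bounds.

The lower bounds in items 2 and 3 are those of $\mathsf{CTL}^+$ [21] and $\mathsf{CTL}$ [13]. The lower bound in item 1 is Theorem 6.3 below. ∎

In particular, under either semantics, $\mathsf{TLCGA}^+$ is in 2EXPTIME, and $\mathsf{TLCGA}$ is EXPTIME-complete for each fixed set of agents.

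**Corollary 6.1 (Implementation).** *Let $\bar\gamma^1,\dots,\bar\gamma^r$ be profiles of LTL goals and let $\Phi_1,\dots,\Phi_r$ be LTL formulae. It is decidable whether there is a game in which, for every $j$, equilibria for $\bar\gamma^j$ exist and all their outcomes satisfy $\Phi_j$. If so, a finite such game can be constructed. This holds for pure Nash, strong and subgame-perfect equilibria.*

*Proof.* Apply Theorem 6.2 to $\bigwedge_j\big(\mathsf{Nash}(\bar\gamma^j;\top)\wedge\neg\mathsf{Nash}(\bar\gamma^j;\neg\Phi_j)\big)$, or to its analogue for the other two concepts. ∎

### 6.3 The lower bound

We use nested counters in the style of [32]. A triply exponential bound is known for $\mathsf{ATL}^*$ module checking [5], where the system is given. In a satisfiability problem the model may add actions that serve each obligation separately. We use a negated Nash formula to make such extra actions useless.

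**Theorem 6.3.** *Satisfiability is 3EXPTIME-hard for two agents and formulae whose only strategic operator is $\mathsf{Nash}$, nested to depth two. This holds over arbitrary and over injective models. There are satisfiable formulae of this kind, of length polynomial in $n$, all of whose models have at least $2^{2^{2^n}}$ states.*

*Proof.* With two agents, $\mathsf A\Phi\equiv\neg\mathsf{Nash}(\top,\top;\neg\Phi)$ and $\langle\!\langle2\rangle\!\rangle\Phi\equiv\mathsf{Nash}(\neg\Phi,\top;\Phi)$. So we may use these operators as well.

*A tiling game.* An instance consists of $n$ in unary, a finite set $T$ of tiles, a tile $\tau_0$, subsets $T_{\rm end},T_{\rm acc}\subseteq T$, and relations $H_0,H_1,V\subseteq T\times T$. Put $L=2^{2^n}$. In round $j$, Spoiler names a bit $e$, and Constructor must choose $\tau_{j+1}$ with $(\tau_j,\tau_{j+1})\in H_e$. Constructor wins if he can always move and:

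- $\tau_j\in T_{\rm end}$ iff $L$ divides $j+1$;
- $(\tau_j,\tau_{j+L})\in V$ for all $j$;
- some $\tau_j$ is in $T_{\rm acc}$.

Deciding the winner is hard for alternating doubly exponential space, which is 3EXPTIME [7]. This follows by the usual encoding [9], in which rows of length $L$ are configurations. A tile holds a cell with its two neighbours, and the number of the transition that produced the row. The relations $H_e$ spell out the input, check the overlaps, and force transition $e$ after a universal configuration. The relation $V$ checks the transition.

*The formula.* The atoms are $m$ (for "main"), $e$, $\mathit{bit}$, $\mathit{carry}$, index bits $i_1,\dots,i_n$, and one atom for each tile. The formulae $\mathit{first}$ and $\mathit{top}$ say that the index is $0$ and $2^n-1$ respectively. A path of main states is cut into *blocks* of $2^n$ positions. Each block carries one tile, and its values of $\mathit{bit}$ spell an *address* below $L$, least significant bit first.

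Let $\eta_1$ be
$$m\wedge\mathit{first}\wedge\tau_0\wedge\mathsf A\Box(\neg m\to{\bigcirc}\neg m)\wedge\mathsf A\Box\Big(m\to\langle\!\langle2\rangle\!\rangle{\bigcirc}(m\wedge e)\wedge\langle\!\langle2\rangle\!\rangle{\bigcirc}(m\wedge\neg e)\wedge\neg\mathsf A{\bigcirc}m\Big).$$
Call an action of agent 2 *safe* if it forces a main successor. By $\eta_1$, every finite main path extends to an infinite main path, and can also leave the main states at its next step.

Let $\eta_2=\mathsf A(\Box m\to\Psi)$, where $\Psi$ is an LTL formula of polynomial length stating the following.

- The index increases by one modulo $2^n$ at each step.
- Each position has exactly one tile, and tiles are constant within blocks.
- The first block has address 0.
- $\mathit{carry}$ holds at $\mathit{first}$ positions, and ${\bigcirc}\mathit{carry}\leftrightarrow(\mathit{carry}\wedge\mathit{bit})$ holds at positions other than $\mathit{top}$.
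- At a $\mathit{top}$ position, the tile is in $T_{\rm end}$ iff $\mathit{carry}\wedge\mathit{bit}$ holds. This tile and the next are related by $H_1$ if ${\bigcirc}e$ holds, and by $H_0$ otherwise.
- Some tile is in $T_{\rm acc}$.

For paths that leave the main states, define
$$\begin{aligned}
\mathit{go}&:=m\wedge{\bigcirc}m,\qquad\mathit{exit}:=m\wedge\Diamond\neg m,\qquad\mathit{last}(\psi):=\Diamond(m\wedge\psi\wedge{\bigcirc}\neg m),\\
\mathit{one}(\psi)&:=\neg(\mathit{go}\wedge\psi)\ \mathcal U\ \big(\mathit{go}\wedge\psi\wedge{\bigcirc}\Box\neg(\mathit{go}\wedge\psi)\big).
\end{aligned}$$
Let $x$ be the current position and $y$ the last main position. Then $\mathit{one}(\psi)$ says that $\psi$ holds exactly once in $[x,y)$. Put
$$\eta_3:=\mathsf A\Box\Big(\mathit{exit}\wedge\mathit{one}(\mathit{top})\wedge\bigwedge_j\big(i_j\leftrightarrow\mathit{last}(i_j)\big)\ \to\ \big((\mathit{bit}\oplus\mathit{carry})\leftrightarrow\mathit{last}(\mathit{bit})\big)\Big).$$
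The premise says that $y=x+2^n$. Hence $\eta_1\wedge\eta_2\wedge\eta_3$ forces block number $j$ of every main path to have address $j\bmod L$.

It remains to enforce $V$. Define
$$\begin{aligned}
\mathit{bad}&:=\mathit{exit}\wedge\mathit{last}(\mathit{top})\wedge\mathit{one}(\mathit{top}\wedge T_{\rm end})\wedge\bigvee_{(\tau,\tau')\notin V}\big(\tau\wedge\mathit{last}(\tau')\big),\\
\mathit{match}&:=m\wedge\bigwedge_j\big(i_j\leftrightarrow\Diamond(m\wedge{\bigcirc}\neg m\wedge{\bigcirc}{\bigcirc}i_j)\big),\\
\gamma&:=\mathit{exit}\wedge\mathit{last}(\mathit{top})\wedge\bigvee_{b\in\{\mathit{bit},\neg\mathit{bit}\}}\Big(\big(\neg\mathit{top}\ \mathcal U\,(\mathit{match}\wedge b)\big)\wedge\Diamond\big(\mathit{match}\wedge\neg b\wedge\Box\neg(\mathit{go}\wedge\mathit{top})\big)\Big),\\
\eta_4&:=\mathsf A\Box\big(m\wedge\mathit{first}\to\neg\mathsf{Nash}(\gamma,\top;\ \mathit{bad}\wedge\neg\gamma)\big).
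\end{aligned}$$
Consider a play from the start of a block $u$. Both $\mathit{bad}$ and $\gamma$ require it to leave the main states at the end of some block $u'$. In addition:

- $\mathit{bad}$ says that $u'$ is in the row after $u$, and that their tiles are not related by $V$.
- $\gamma$ says that the addresses of $u$ and $u'$ differ at the index displayed two steps after the last main position.

We show that Constructor wins iff $\eta_1\wedge\eta_2\wedge\eta_3\wedge\eta_4$ is satisfiable.

*From a strategy to a model.* The main states form an infinite binary tree. At each of them agent 2 alone chooses between two main successors, one with $e$ and one without, and a non-main state $\mathit{ask}$. At $\mathit{ask}$, agent 1 alone chooses among $2^n$ absorbing non-main states, one displaying each index. Label the tree with the intended indices, addresses and carries. Take the tiles from Constructor's winning strategy, reading Spoiler's bits from $e$ at the first positions of blocks. This model is injective and satisfies $\eta_1$, $\eta_2$ and $\eta_3$.

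Suppose that the outcome of a profile, from the start of block $u$, satisfies $\mathit{bad}\wedge\neg\gamma$ and ends with block $u'$. Since Constructor respects $V$, we have $u'\ne u+L$. As $u'$ is in the next row, the two addresses differ. Agent 1 can then achieve $\gamma$ by choosing a suitable index at $\mathit{ask}$. So the profile is not an equilibrium, and $\eta_4$ holds.

*From a model to a strategy.* Constructor builds a main path, using a safe action of agent 2 at every step. He starts each new block with an action that forces Spoiler's bit, and plays the tile of that block. By $\eta_1$, $\eta_2$ and $\eta_3$, all the winning conditions hold, except possibly the one on $V$.

Suppose that $(\tau_u,\tau_{u+L})\notin V$. Let $h$ be the segment of his path from the start of block $u$ to the end of block $u+L$. Extend $h$ to a play $\rho$ that leaves the main states immediately. Define a profile $\sigma$ as follows.

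- On the prefixes of $\rho$, it plays action profiles that generate $\rho$. On the proper prefixes of $h$ these are the ones Constructor used.
- At every other history that ends in a main state, agent 2 plays a safe action.

The outcome $\rho$ satisfies $\mathit{bad}$. The only history ending in a main state at which agent 2's action may be unsafe is $h$. So, whatever agent 1 does, the play either stays among the main states for ever or has exactly $h$ as its main part. In both cases $\gamma$ fails, in the second because blocks $u$ and $u+L$ have the same address. Thus $\sigma$ is a Nash equilibrium whose outcome satisfies $\mathit{bad}\wedge\neg\gamma$. This contradicts $\eta_4$.

*Model size.* Take a fixed tile set whose rows count in binary from 0, with an accepting tile only at the end of the row of all ones. In any model, Constructor's path has at least $2^L$ positions before its first accepting tile. No state repeats in that part. Otherwise there would be an infinite main path with no accepting tile, contrary to $\eta_2$. ∎

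### 6.4 Dominant strategies

Let $\mathsf{Dom}_a(\gamma)$ hold at $s$ if agent $a$ has a strategy $\sigma_a$ with the following property. Whenever the outcome of a profile from $s$ satisfies $\gamma$, so does the outcome after $a$ switches to $\sigma_a$. Equivalently, there is an equilibrium in dominant strategies when $a$ has the goal $\gamma$ and all other agents have the goal $\top$.

**Theorem 6.4.** *For four agents, satisfiability and finite satisfiability are undecidable for $\mathsf{ATL}$ extended with $\mathsf{Dom}$, even if $\bigcirc$ is the only temporal operator.*

*Proof.* We reduce the tiling problem for $\mathbb N^2$ [3] and the periodic tiling problem [18], both of which are undecidable. To force two outcomes to coincide, we adapt an argument from [29].

Let $T$ be a set of tiles with horizontal and vertical relations $H$ and $V$. A *3-label* is a tile. A *1-label* or *2-label* is a tile together with a subset of the flags $\{\mathit{next},\mathit{same}\}$. Consider a triple $(\ell_1,\ell_2,\ell_3)$ in which $\ell_a$ is an $a$-label with tile $\tau_a$. It is *legal* if:

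- $\mathit{next}$ in $\ell_2$ implies $(\tau_3,\tau_1)\in H$, and $\mathit{same}$ in $\ell_2$ implies $\tau_3=\tau_1$;
- $\mathit{next}$ in $\ell_1$ implies $(\tau_3,\tau_2)\in V$, and $\mathit{same}$ in $\ell_1$ implies $\tau_3=\tau_2$.

We use atoms $g$, $g'$, and $p_{a,\ell}$ for each $a\le3$ and each $a$-label $\ell$. Put $u_a:=\bigvee_\ell p_{a,\ell}$. Let $\mathit{next}_a$ and $\mathit{same}_a$ be the disjunctions of the atoms $p_{a,\ell}$ whose labels have the respective flag. Take the conjunction of the following formulae.

1. $\mathsf A{\bigcirc}\big(\text{exactly one }p_{a,\ell}\wedge\langle\!\langle4\rangle\!\rangle{\bigcirc}g\wedge\langle\!\langle4\rangle\!\rangle{\bigcirc}\neg g\wedge\langle\!\langle1\rangle\!\rangle{\bigcirc}g'\wedge\langle\!\langle1\rangle\!\rangle{\bigcirc}\neg g'\big)$.
2. $\langle\!\langle4\rangle\!\rangle{\bigcirc}u_a\wedge\mathsf{Dom}_a({\bigcirc}(u_a\wedge{\bigcirc}g))\wedge\mathsf{Dom}_4({\bigcirc}(u_a\wedge{\bigcirc}g'))$, for $a=1,2,3$.
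3. $\neg\langle\!\langle1,2,3\rangle\!\rangle{\bigcirc}(p_{1,\ell_1}\vee p_{2,\ell_2}\vee p_{3,\ell_3})$, for each illegal triple.
4. $\neg\langle\!\langle1\rangle\!\rangle{\bigcirc}\neg\mathit{next}_2$, $\ \neg\langle\!\langle3\rangle\!\rangle{\bigcirc}\neg\mathit{same}_2$, $\ \neg\langle\!\langle2\rangle\!\rangle{\bigcirc}\neg\mathit{next}_1$, and $\neg\langle\!\langle3\rangle\!\rangle{\bigcirc}\neg\mathit{same}_1$.

*From a model to a tiling.* Let the conjunction hold at $s$. Fix $a\le3$ and $i\in\{a,4\}$. Consider the dominant strategy of $i$ for the goal in item 2 that mentions $u_a$. Let $t=\mathsf{out}(s,\alpha)$ satisfy $u_a$, and let $t'$ be the outcome after $i$ switches to the first action of that strategy.

Suppose $t'\ne t$. By item 1, an agent other than $i$ can force the relevant atom, $g$ or $g'$, after the history $st$, and force its negation after $st'$. This contradicts dominance, so $t'=t$. Consequently, two profiles that differ only at $i$ have the same outcome whenever both outcomes satisfy $u_a$.

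Let $z_a$ be an action of agent 4 that forces $u_a$. For actions $\bar x=(x_1,x_2,x_3)$, let $R_a(\bar x)$ be the label of $\mathsf{out}(s,\bar x,z_a)$. By the previous paragraph, $R_a(\bar x)$ does not depend on $x_a$, and every outcome $\mathsf{out}(s,\bar x,z)$ that satisfies $u_a$ has the label $R_a(\bar x)$. By item 3, the triple $(R_1(\bar x),R_2(\bar x),R_3(\bar x))$ is legal for every $\bar x$. From now on we omit the argument $x_a$ of $R_a$.

By item 4, for each $x_1$ there is $x_3$ such that $R_2(x_1,x_3)$ has the flag $\mathit{next}$. There is then $x_1^+$ such that $R_2(x_1^+,x_3)$ has the flag $\mathit{same}$. Legality gives
$$(R_3(x_1,x_2),R_3(x_1^+,x_2))\in H\quad\text{for every }x_2.$$
Symmetrically, each $x_2$ has some $x_2^+$ with $(R_3(x_1,x_2),R_3(x_1,x_2^+))\in V$ for every $x_1$. Iterating the two maps yields a tiling of $\mathbb N^2$. If the model is finite, we can start from points on cycles of these maps, and the tiling is periodic.

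*From a tiling to a model.* Let $\mathsf t$ be a tiling. At $s$, agents 1, 2 and 3 choose natural numbers, or residues modulo a common period if $\mathsf t$ is periodic. Put $R_3(x_1,x_2)=\mathsf t(x_1,x_2)$. Let $R_2(x_1,x_3)$ have the tile $\mathsf t(x_1,x_3)$, the flag $\mathit{next}$ iff $x_3=x_1+1$, and the flag $\mathit{same}$ iff $x_3=x_1$. Let $R_1(x_2,x_3)$ have the tile $\mathsf t(x_3,x_2)$, the flag $\mathit{next}$ iff $x_3=x_2+1$, and the flag $\mathit{same}$ iff $x_3=x_2$. All the resulting triples are legal.

Agent 4 chooses $a\le3$. The outcome is a state that depends only on $a$ and $R_a(\bar x)$, and is labelled $p_{a,R_a(\bar x)}$. There agent 4 sets $g$ and agent 1 sets $g'$, and the play moves to an absorbing state.

Items 1, 3 and 4 hold by construction. For item 2, every strategy of agent $a$ is dominant, because outcomes that satisfy $u_a$ do not depend on $x_a$ and $g$ is set by agent 4. For agent 4, any strategy that begins with $a$ forces $u_a$ and is dominant. ∎

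## 7 Concluding remarks

Constructive satisfiability testing extends from coalitional ability to Nash, strong and subgame-perfect equilibria, but not to dominant strategies. The models we build are of a simple kind: at each state, every agent either votes for an obligation or names a number.

The third exponential comes from requiring, at every state of a path, a property of all equilibria that start there. By the time hierarchy theorem, Theorem 6.3 excludes any polynomial-time reduction of this problem to satisfiability in $\mathsf{ATL}^*$ or in one-goal SL.

Three questions remain open:

- The formulae in Corollary 6.1 are not nested, and their exact complexity may be lower.
- Our logic cannot let a leader commit to a strategy before the equilibria of the other agents are quantified universally. We do not know whether that extension is decidable.
- Theorem 6.4 uses hidden actions, and we do not know whether it holds when actions are observable.
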